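\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ord}{\mathop{\mathrm{ord}}\nolimits}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}{\par\noindent Proof:\par}{\hfill$\Box$\par\medskip}

\title{Degree Growth and Integrability of the\\ $q$-Difference Toda Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Yamamoto derived from M\"obius symmetry a $q$-difference Toda equation with arbitrary periodic parameters, and left open when it is integrable. Apart from one linearizable case, we compute the exact degree of every iterate, for all periods, lattice dimensions and nonzero parameters. We obtain a necessary and sufficient condition for zero algebraic entropy, a Lax pair when the condition holds, and the entropy when it fails. The $q$KdV reduction is classified in the same way.
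\end{abstract}

%////////////////////////////////////////////////////////////////////%
\section{Introduction}

Under periodic boundary conditions, one time step of a discrete soliton equation often requires the solution of a quadratic equation. In the known integrable examples its discriminant is a perfect square, and this was proposed as a way to characterize such equations \cite{NSSY,SSYY}. Yamamoto \cite{Y} called these systems non square root maps (NSRM) and traced the property to special patterns of M\"obius matrices. From the patterns he constructed a $q$-difference Toda equation ($q$Toda) with arbitrary shifts and periodic parameters, its higher dimensional versions, and its reductions of KdV and Lotka-Volterra (LV) type. Each of them has a linear B-type map and a nonlinear A-type map $\cA$.

The construction does not tell whether $\cA$ is integrable. Ultra-discrete orbits of 3-point reductions, drawn in \cite{Y}, suggested that sometimes it is not. The dependence on the parameters, and the sufficiency of the NSRM condition, were left there as open problems. We solve them here by means of the algebraic entropy \cite{BV}. Let $D_t$ be the degree of $\cA^t$ as a rational map of projective space and put
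\[
\lambda=\lim_{t\to\infty}D_t^{1/t}.
\]
The entropy is $\log\lambda$, and we call $\cA$ integrable if $\lambda=1$.

The form of the answer can already be seen in the 3-point equation
\begin{equation}
\frac{\bar x_k}{a_k}\frac{\bar u_k}{b_k}=a_{k-1}x_{k-1}\,b_ku_k,\qquad
\frac{\bar x_k}{a_k}+\frac{\bar u_{k+1}}{b_{k+1}}=a_kx_k+b_ku_k,\qquad k\in\mathbb{Z}/3\mathbb{Z},
\end{equation}
where a bar denotes the next time step. It is an NSRM for all $a_k,b_k$. Theorem \ref{th:1d} below shows that the $b_k$'s have no effect on the degrees and that there are exactly three cases:
\begin{center}
\begin{tabular}{lll}
$a_1^2,a_2^2,a_3^2$ & $D_0,D_1,D_2,\dots$ & growth\\ \hline
all equal & $1,7,25,55,97,\dots$ & $D_t=1+6t^2$\\
exactly two equal & $1,7,25,67,169,\dots$ & $\lambda^4-2\lambda^3-\lambda^2-1=0$\\
all different & $1,7,25,73,205,\dots$ & $\lambda=1+\sqrt3$
\end{tabular}
\end{center}
For the $N$-point equation ($N\ge3$) with arbitrary shifts we will prove the dichotomy
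\begin{equation}
D_t=1+N(N-1)t^2\qquad\mbox{or}\qquad 1+\sqrt2\le\lambda\le1+\sqrt N ,
\end{equation}
with an explicit condition which decides between the two and an explicit equation for $\lambda$.

Much is known on the integrable side. Without parameters the A-type map is a geometric $R$-matrix followed by shifts, and Inoue, Lam and Pylyavskyy \cite{ILP} treated such generalized Toda lattices by spectral curves. Integrable deformations arise from affine Weyl groups \cite{KNY1,KNY2} and from cluster algebras \cite{BGM}. Kanki, Mada and Tokihiro \cite{KMT} proved the coprimeness property of the ordinary periodic discrete Toda equation. Recently Dzhamay, Stokes and Willox \cite{DSW} proved quadratic degree growth in arbitrary dimension for a different family, the $(1,s)$-staircase reductions of the discrete KdV equation, by constructing pseudo-automorphisms. These works start from integrable systems. To our knowledge, neither the integrable locus of the $q$Toda family nor the entropy outside it has been determined.

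We count zeros and poles along singularity patterns \cite{GRP}. This method is due to Halburd \cite{H}. It was extended to unconfined singularities in \cite{RGWMS}, justified for a class of lattice equations by Mase \cite{M}, and formulated with divisors in any dimension by Takenawa \cite{T}. The main task in applying it here is to exclude accidental cancellations at all times and for all parameter values. We do this with an invariant logarithmic volume form, a tool familiar from the birational geometry of surface maps and cluster varieties \cite{DL,GHK}. The proofs below do not depend on the results of these papers.

In section 2 we find all singularity patterns of the $q$Toda map. Section 3 contains the degree formula, the integrability criterion and the Lax pair. Reductions are treated in section 4, and section 5 is a summary.

%////////////////////////////////////////////////////////////////////%
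\section{$q$Toda Map with Periodic Boundary Conditions}

In this section we bring the equation to a normal form and follow the zeros and poles of its solutions.

\subsection{Normal form}

Let the suffix $k$ run over a finite abelian group $I$, fix $i,j,l,m\in I$, and let $a_k,b_k$ be nonzero complex numbers. The $q$Toda equation is
\begin{equation}
\left\{
\begin{array}{rcl}
\dfrac{\bar x_{k+l}}{a_{k+l}}\,\dfrac{\bar u_k}{b_k}&=&a_{k+j}x_{k+j}\,b_{k+i+l}u_{k+i+l},\\[4mm]
\dfrac{\bar x_k}{a_k}+\dfrac{\bar u_{k+m}}{b_{k+m}}&=&a_{k+j+m}x_{k+j+m}+b_{k+i}u_{k+i}.
\end{array}\right.
\label{qToda}
\end{equation}
We put
\[
h=l+m,\qquad p=j+m,\qquad s=i-m,\qquad g=p+s=i+j,
\]
and assume that $h$ has order $N\ge2$. The cosets of the subgroup generated by $h$ are called {\it rows}. The $N$-point equation of \cite{Y} is the case $I=\mathbb{Z}/N\mathbb{Z}$, $h=\pm1$, which has one row. Its higher dimensional periodic versions correspond to general $I$.

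In the variables
\[
\xi_k=a_{k+p}x_{k+p},\quad \eta_k=b_{k+i}u_{k+i},\quad
\xi'_k=\bar x_k/a_k,\quad \eta'_k=\bar u_{k+m}/b_{k+m},
\]
eq.(\ref{qToda}) splits into
\begin{equation}
\xi'_k+\eta'_k=\xi_k+\eta_k,\qquad \xi'_k\eta'_{k-h}=\xi_{k-h}\eta_k
\label{dToda}
\end{equation}
and the linear map
\begin{equation}
\cT:\qquad \bar\xi_k=\alpha_k\xi'_{k+p},\qquad \bar\eta_k=\beta_k\eta'_{k+s},
\label{T}
\end{equation}
where $\alpha_k=a_{k+p}^2$ and $\beta_k=b_{k+i}^2$. Let $y_k=\eta_k/\xi_k$, let $Y_k$ be the product of the $y$'s in the row of $k$, and define
\[
P_k=1+y_{k+h}+y_{k+h}y_{k+2h}+\cdots+y_{k+h}\cdots y_{k+(N-1)h}.
\]
Up to monomial factors these are the polynomials $Q$ of \cite{Y}. They satisfy
\begin{equation}
P_{k-h}=y_kP_k+1-Y_k .
\label{Prel}
\end{equation}
One of the two solutions of eq.(\ref{dToda}) on a row is the exchange $\cS:(\xi'_k,\eta'_k)=(\eta_k,\xi_k)$. The other, as one checks by eq.(\ref{Prel}), is the birational map
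\begin{equation}
\cR:\qquad \xi'_k=\xi_k\frac{P_{k-h}}{P_k},\qquad \eta'_k=\xi_k\frac{y_{k+h}P_{k+h}}{P_k}.
\label{R}
\end{equation}
Taking the same solution on all rows, we get the A-type map $\cA=\cT\cR$ and the B-type map $\cB=\cT\cS$. The change from $(x,u)$ to $(\xi,\eta)$ is linear and does not affect degrees.

The parameters will enter the result only through
\begin{equation}
c_k=\frac{\alpha_{k-p}\,\beta_{k-g}}{\alpha_{k-g}\,\beta_{k-s}}
=\left(\frac{a_k\,b_{k-j}}{a_{k+m-i}\,b_{k+m}}\right)^2,
\qquad \cU=\{k\in I:\ c_k\ne1\}.
\label{c}
\end{equation}

One case is trivial. If $N=2$ and $s=p$, then $\bar y_k=(\beta_k/\alpha_k)y_{k+p+h}$. By eq.(\ref{R}) each variable at time $t$ is then a product of $t+1$ factors of bounded degree, so $D_t$ grows at most linearly. {\it We exclude this case from now on.}

\subsection{Invariant volume form}

By a {\it row product} we mean the product of the $\xi$'s, or of the $\eta$'s, over a row. The map $\cR$ preserves every row product. The map $\cT$ permutes those of $\xi$, and those of $\eta$, up to constant factors.

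\begin{lemma}\label{lem:vol}
The map $\cA$ preserves $\Omega=\bigwedge_k\,(d\xi_k/\xi_k)\wedge(d\eta_k/\eta_k)$ up to sign.
\end{lemma}

\begin{pf}
This is clear for $\cT$. On one row consider the map $(\xi,\eta)\mapsto(\xi_k+\eta_k,\ \xi_{k-h}\eta_k)_k$. Eliminating the $d\eta_k$'s reduces its Jacobian to a cyclic bidiagonal determinant with entries $-\xi_{k-h}$ and $\eta_k$, which equals $\pm(\prod\xi-\prod\eta)$. By eq.(\ref{dToda}), $(\eta',\xi')$ has the same image as $(\xi,\eta)$. Since $\cR$ preserves the row products, its Jacobian is $\pm1$ and it preserves $\Omega$ up to sign.
\end{pf}

\subsection{Orders along a hypersurface}

We regard the quantities $\xi^t_k,\eta^t_k,P^t_k$ at time $t$ as rational functions of the initial values. Fix an irreducible hypersurface $Z$ in the affine space of initial values, and let $\ord$ denote the order of vanishing along $Z$. We write $f\simeq f'$ if $f/f'$ restricts to $1$ on $Z$. We call $Z$ {\it inner} if it is not a coordinate hyperplane, and {\it regular at time $t$} if all $\xi^t_k,\eta^t_k$ have order $0$. Monomials may have negative exponents.

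\begin{lemma}\label{lem:gen}
Consider the variables at a fixed time $t$.
\begin{enumerate}
\item[(a)] They are local coordinates at a general point of $Z$ if $Z$ is inner and regular at time $t$. The same holds if $Z$ is a coordinate hyperplane, one variable has order $1$, and the others have order $0$.
\item[(b)] Let $Z$ be inner. Suppose that $\varepsilon$ is a monomial of order $1$, and that $\mu$ is a monomial with coprime exponents such that $\mu\simeq\gamma$ for a constant $\gamma\ne0$. Put $\zeta=(\mu-\gamma)/\varepsilon$, and let $f_0,\dots,f_r$ be monomials with nonzero coefficients, all of the same order. Then $f_0\zeta+f_1+\cdots+f_r$ has this order. So has $f_0+\cdots+f_r$, provided that no ratio of two of its terms is a constant times a power of $\mu$.
\end{enumerate}
\end{lemma}

\begin{pf}
By Lemma \ref{lem:vol}, the form $\Omega$ written in the variables at time $t$ equals the initial one up to sign. So it has order $0$ along an inner $Z$ and a simple pole along a coordinate hyperplane. In both cases of (a) it follows that $\bigwedge d\xi^t_k\wedge d\eta^t_k$ has order $0$, which is the assertion.

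In (b), the group of monomials is the direct product of the powers of $\varepsilon$ and the subgroup of monomials of order $0$. Since the exponents of $\mu$ are coprime, this subgroup has a basis $\mu,\theta_1,\theta_2,\dots$. Then
\[
\Omega=\pm\frac{d\varepsilon\wedge d\zeta\wedge d\theta_1\wedge d\theta_2\wedge\cdots}{\mu\,\theta_1\theta_2\cdots},\qquad \ord\zeta\ge0 .
\]
Hence $\varepsilon,\zeta,\theta_1,\theta_2,\dots$ are local coordinates at a general point of $Z$, and $Z$ is given there by $\varepsilon=0$. The restrictions of $\zeta,\theta_1,\theta_2,\dots$ to $Z$ are therefore algebraically independent. Divide the two sums by $f_0$ and restrict them to $Z$. The first becomes $\zeta$ plus a Laurent polynomial in the $\theta$'s. The second becomes a sum of distinct monomials in the $\theta$'s with nonzero coefficients. Neither vanishes.
\end{pf}

\subsection{Singularity patterns}

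Let $\delta_k$ and $\chi_k$ be the indicator functions on $I$ of the site $k$ and of its row. We write $\ord P$ for the function $n\mapsto\ord P_n$, and similarly for the other quantities.

An inner $Z$ is regular at time $0$. If it is regular at time $t$ and $\ord P^t=0$, it is regular at time $t+1$ by eq.(\ref{R}). If it is regular at time $t$ and $\ord P^t_k>0$, we say that $Z$ {\it enters at} $(t,k)$. The following patterns therefore describe every hypersurface at every time.

\begin{lemma}\label{lem:pat}
If $Z$ enters at $(t,k)$, then
\[
\ord P^t=\delta_k,\qquad \ord P^{t+1}=-\delta_{k-p}-\delta_{k-s-h},
\]
and one of the following happens.
\begin{enumerate}
\item[1)] (Confined pattern.) If $c_k=1$, then $\ord P^{t+2}=\delta_{k-g-h}$, and $Z$ first becomes regular again at time $t+3$.
\item[2)] (Unconfined pattern.) If $c_k\ne1$, then $Z$ is never regular again, and for all $e\ge1$
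\[
\ord P^{t+2e}=\delta_{k-eg}+\delta_{k-eg-h}-\chi_{k-eg},\quad
\ord P^{t+2e+1}=-\delta_{k-eg-p}-\delta_{k-eg-s-h}.
\]
\end{enumerate}
At each non-regular time of these patterns the smallest order of a variable is $-1$, and some $\xi_n$ has this order.
\begin{enumerate}
\item[3)] (Coordinate hyperplanes.) Along $\xi^0_k=0$ we have $\ord P^t=\delta_{k+t(h-p)}-\chi_{k+t(h-p)}$. Along $\eta^0_k=0$ we have $\ord P^t=0$. No variable ever has a pole along these hyperplanes.
\end{enumerate}
\end{lemma}

\noindent Proof:

We will use one observation repeatedly. Say that the term $y_{n+h}\cdots y_{n'}$ of $P_n$ {\it ends at} $n'$, the term $1$ ending at $n$. Exactly one term ends at each site of the row. If
\begin{equation}
\ord y_n=w_n-w_{n-h}
\label{w}
\end{equation}
for a function $w$, the term ending at $n'$ has order $w_{n'}-w_n$. If moreover $\ord P+w$ is constant on each row, eq.(\ref{R}) gives
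\begin{equation}
\ord\xi'=\ord\eta,\qquad \ord\eta'=\ord\xi .
\label{swap}
\end{equation}
We also note that the ratio of two terms of $P_n$, or its inverse, is $y_{n_1+h}\cdots y_{n_2}$, where $n_1\ne n_2$ are their ends. In this monomial the exponents of $\eta_{n'}$ and $\eta_{n'+h}$ differ exactly for $n'=n_1,n_2$.

\subsubsection{Entrance}

Each $P_k$ is an irreducible Laurent polynomial, since it has degree one in $y_{k+h}$ with constant term $1$. Different $P_k$'s involve different sets of $y$'s. If $Z$ enters at $(t,k)$, Lemma \ref{lem:gen}(a) shows that $\cA^t$ maps $Z$ onto a dense subset of $\{P_k=0\}$ and that $\ord P^t=\delta_k$. Since $P_k$ involves neither $\xi_k,\eta_k$ nor the other rows, the row products are algebraically independent on $Z$.

By a {\it factor of weight $e$} we mean a nonzero constant times $e$ quotients of the form (a row product of $\eta$)/(a row product of $\xi$). This notion does not depend on the time at which the row products are taken. Every $Y_n$ has weight $1$. All such factors have order $0$, and {\it a factor of positive weight is not constant on $Z$.}

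For a factor $F$, we say that the state $X(k,F)$ holds at a given time if
\[
\ord\xi'=\delta_{k+h}-\delta_k,\qquad \ord\eta'=\delta_{k-h}-\delta_k,\qquad \eta'_k/\xi'_k\simeq-F .
\]
By eqs.(\ref{Prel}) and (\ref{R}),
\begin{equation}
\frac{\eta'_k}{\xi'_k}=\frac{P_k-1+Y_k}{P_{k-h}}=\frac{P_k-1+Y_k}{y_kP_k+1-Y_k}.
\label{yprime}
\end{equation}
As $1-Y_k$ has order $0$, the state $X(k,1)$ holds at the time of entrance.

\subsubsection{Odd step}

Suppose that $X(k,F)$ holds at some time $t$, with $F$ of any weight $e\ge0$. Put $k_1=k-p$ and $k_2=k-s-h$. At time $t+1$ we have
\[
\ord\xi=\delta_{k_1+h}-\delta_{k_1},\qquad \ord\eta=\delta_{k_2}-\delta_{k_2+h},\qquad
\frac{\eta_{k_2+h}}{\xi_{k_1}}\simeq-\frac{\beta_{k-s}}{\alpha_{k-p}}F .
\]
Thus eq.(\ref{w}) holds with $w=\delta_{k_1}+\delta_{k_2}$. This function vanishes somewhere on every row, because the case $N=2$, $s=p$ is excluded. The lowest terms of $P_n$ are those ending at zeros of $w$.

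To see that they do not cancel, let $\mu$ be $\eta_{k_2+h}/(\xi_{k_1}F)$ with its constant factor removed. In $\mu$ the exponents of $\eta_{n'}$ and $\eta_{n'+h}$ differ only for $n'=k_2,k_2+h$, and there they differ by one. In particular the exponents of $\mu$ are coprime. If the ratio of two terms were a power of $\mu$, one of them would end at $k_2$, where $w>0$. So Lemma \ref{lem:gen}(b) gives $\ord P=-w$, and eq.(\ref{swap}) holds.

For $n=k_1,k_2$ the function $P_n$ has a pole, so that $P_n\simeq y_{n+h}P_{n+h}$ by eq.(\ref{Prel}). Hence $\eta'_{k_1}\simeq\xi_{k_1}$ and $\xi'_{k_2+h}\simeq\eta_{k_2+h}$. Put $\kappa=k-g$, so that $\kappa+s=k_1$ and $\kappa+p=k_2+h$. Applying $\cT$, we find at time $t+2$
\begin{equation}
\ord\xi=\delta_{\kappa-h}-\delta_\kappa,\qquad \ord\eta=\delta_{\kappa+h}-\delta_\kappa,\qquad y_\kappa\simeq-c_k/F .
\label{even}
\end{equation}

\subsubsection{Even step}

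In the situation of eq.(\ref{even}), eq.(\ref{w}) holds with $w=-\delta_{\kappa-h}-\delta_\kappa$. Let $\mu$ be $y_\kappa F$ with its constant factor removed, and let $\varepsilon=1/\xi_\kappa$. As before the exponents of $\mu$ are coprime. Its $\eta$-exponents are constant on each row not containing $\kappa$, so Lemma \ref{lem:gen}(b) gives $\ord P=0$ on those rows. In the row of $\kappa$ the lowest terms of $P_n$ end at $\kappa-h$ and $\kappa$. Their sum is
\begin{equation}
y_{n+h}\cdots y_{\kappa-h}\,(1+y_\kappa)\quad(n\ne\kappa),\qquad\qquad 1+Y_\kappa/y_\kappa\quad(n=\kappa),
\label{low}
\end{equation}
the product being empty for $n=\kappa-h$. Now $Y_\kappa/y_\kappa\simeq-Y_\kappa F/c_k$ has weight $e+1>0$, so $\ord P_\kappa=0$. There are two cases.

Suppose first that $e>0$, or that $F=1$ and $c_k\ne1$. Then $1+y_\kappa$ has order $0$, so $\ord P=-w-\chi_\kappa$ and eq.(\ref{swap}) holds. By eqs.(\ref{yprime}) and (\ref{low}),
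\[
\frac{\eta'_\kappa}{\xi'_\kappa}\simeq\frac{Y_\kappa/y_\kappa+Y_\kappa}{1+y_\kappa}=\frac{Y_\kappa}{y_\kappa}\simeq-\frac{Y_\kappa F}{c_k}.
\]
Hence $X(k-g,\,Y_\kappa F/c_k)$ holds at time $t+2$. The weight has increased, so this case recurs at all later even steps, whatever the other $c_n$'s are. This proves 2).

Suppose next that $F=1$ and $c_k=1$. Then $\mu=y_\kappa$ and $1+y_\kappa=\varepsilon\zeta$. For $n\ne\kappa$ in the row of $\kappa$, $P_n$ is the sum of $y_{n+h}\cdots y_{\kappa-h}\,\varepsilon\zeta$ and monomials of order $-w_n$, and the coefficient of $\zeta$ also has order $-w_n$. Lemma \ref{lem:gen}(b) gives $\ord P_n=-w_n$ for these $n$. Altogether $\ord P=\delta_{\kappa-h}$. Then $\ord\xi'=0$ by eq.(\ref{R}), and $\ord\eta'=0$ because $\xi'_{n+h}\eta'_n=\xi_n\eta_{n+h}$ has order $0$. This proves 1). The statement on the smallest order is read off from the orders of $\xi$ and $\eta$ found above.

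\subsubsection{Coordinate hyperplanes}

Suppose that at some time one variable has order $1$ and the others have order $0$. By Lemma \ref{lem:gen}(a), the order of $P_n$ is the smallest order of its terms. If $\ord\xi=\delta_k$, we get $\ord P=\delta_k-\chi_k$, and then $\ord\xi'=\delta_{k+h}$, $\ord\eta'=0$. If $\ord\eta=\delta_k$, we get $\ord P=0$, and then $\ord\xi'=0$, $\ord\eta'=\delta_{k-h}$. Induction on $t$ proves 3). \hfill$\Box$

%////////////////////////////////////////////////////////////////////%
\section{Degree Growth of the $q$Toda}

We now convert the patterns into exact degrees and draw the consequences for integrability.

\subsection{Generating function}

On vectors $f=(f_k)_{k\in I}$ we use the shifts $(\sigma^nf)_k=f_{k+n}$ and the operators
\[
J=1+\sigma^h+\cdots+\sigma^{(N-1)h},\qquad W=(1-z\sigma^p)(1-z\sigma^{s+h}),\qquad E=z^2\sigma^g .
\]
We write $\langle f\rangle=\sum_kf_k$, and $\one$ for the vector with all entries $1$. For $k\in\cU$ let $L_k$ be the least integer $L\ge1$ with $k+Lg\in\cU$, and define
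\[
(\Lambda f)_k=\sum_{e=0}^{L_k-1}z^{2e}f_{k+eg}\quad(k\in\cU),\qquad (\Lambda f)_k=0\quad(k\notin\cU).
\]
By the definition of $L_k$, the sites $k+eg$ with $k\in\cU$ and $0\le e<L_k$ are all distinct.

\begin{theorem}\label{th:gf}
Let $G$ be the unique vector of power series in $z$ such that
\begin{equation}
WG=EJ\Lambda G+(N-1)(1+z)\one .
\label{G}
\end{equation}
Then
\begin{equation}
\sum_{t\ge0}D_tz^t=\frac{1+z\langle G\rangle}{1-z}.
\label{D}
\end{equation}
In particular this is a rational function, and it depends on $a_k,b_k$ only through the set $\cU$.
\end{theorem}

\begin{pf}
Let $d^t_k$ be the sum of the degrees of the hypersurfaces entering at $(t,k)$, and put $d=\sum_td^tz^t$. Let $\Pi$ be multiplication by the indicator function of $\cU$.

Note that $\delta_{k-n}=\sigma^n\delta_k$ and $\chi_k=J\delta_k$. By Lemma \ref{lem:pat}, a confined pattern starting at $(t,k)$ contributes $z^tW\delta_k$ to $\sum_{t'}z^{t'}\ord P^{t'}$. An unconfined one contributes
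\[
z^t\left(1+\frac{E(1+\sigma^h-J)-z(\sigma^p+\sigma^{s+h})}{1-E}\right)\delta_k=z^t\,\frac{W-EJ}{1-E}\,\delta_k .
\]
The orders of $P^t_n$ along all coordinate hyperplanes add up to $-(N-1)$. Since $P^t_n$ is homogeneous of degree zero in the initial values, we have $\sum_Z(\deg Z)\ord_ZP^t_n=0$. Therefore
\begin{equation}
W(1-\Pi)d+\frac{W-EJ}{1-E}\,\Pi d=\frac{N-1}{1-z}\,\one .
\label{count}
\end{equation}
Multiply by $1-E$ and put $G=d-E(1-\Pi)d$. The result is
\[
WG=EJ\,\Pi d+(N-1)(1+z)\one .
\]
The definition of $G$ says that $d_k=G_k$ if $k+g\in\cU$, and $d_k=G_k+z^2d_{k+g}$ otherwise. Iterating this gives $\Pi d=\Lambda G$, and eq.(\ref{G}) follows. It determines the coefficients of $G$ recursively.

The variables at time $t$ are homogeneous of degree one in the initial values. So $D_t-1$ is the degree of their least common denominator. By Lemma \ref{lem:pat} this denominator has only simple factors. They are the hypersurfaces which entered at time $t-1$ or $t-2$, and those which entered earlier at a site of $\cU$. Hence
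\[
\sum_t(D_t-1)z^t=(z+z^2)\langle d\rangle+\frac{z^3}{1-z}\langle\Pi d\rangle=\frac{z\langle G\rangle}{1-z},
\]
where we used $\langle G\rangle=(1-z^2)\langle d\rangle+z^2\langle\Pi d\rangle$.
\end{pf}

\subsection{Integrability criterion}

The relation $\cA\cB^2=\cB^2\cA$ was found in \cite{Y} for the equation without parameters, and was noted to fail for $q$Toda. It turns out to single out exactly the integrable parameters.

\begin{theorem}\label{th:crit}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The algebraic entropy of $\cA$ is zero.
\item[(ii)] $D_t=1+|I|(N-1)t^2$ for all $t\ge0$.
\item[(iii)] $(a_k\,b_{k-j})^2=(a_{k+m-i}\,b_{k+m})^2$ for all $k\in I$.
\item[(iv)] Every singularity $P_k=0$ is confined.
\item[(v)] $\cA\cB^2=\cB^2\cA$.
\end{enumerate}
For all parameters $\lambda\le1+\sqrt N$, and equality holds if $\cU=I$.
\end{theorem}

\begin{pf}
Condition (iii) says that $\cU$ is empty, so it is equivalent to (iv) by Lemma \ref{lem:pat}. If $\cU$ is empty, then $G_k=(N-1)(1+z)/(1-z)^2$. Since $z(1+z)/(1-z)^3=\sum t^2z^t$, we get (ii), which implies (i).

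To prove that (i) implies (iii), suppose $k\in\cU$. The operators $W^{-1},E,J,\Lambda$ have nonnegative coefficients, and hence so has $G$. We have
\[
W^{-1}E=\sum_{\nu,\nu'\ge1}z^{\nu+\nu'}\sigma^{\nu p+\nu's+(\nu'-1)h},
\]
and $(J\Lambda G)_n\ge G_k$ coefficientwise for $n$ in the row of $k$. Keeping only those $\nu,\nu'$ which are multiples of $|I|$, we obtain from eq.(\ref{G}) the coefficientwise inequality
\[
G_k\ \ge\ N-1+\left(\frac{z^{|I|}}{1-z^{|I|}}\right)^2G_k .
\]
So $G_k$ diverges at $z=2^{-1/|I|}<1$, and $\lambda>1$ by eq.(\ref{D}).

Next, $\cA=\cB\cS\cR$, so (v) means that $\cB^2$ commutes with $\cS\cR$. The map $\cB^2$ replaces $(\xi_k,\eta_k)$ by
\[
(\alpha_k\beta_{k+p}\,\xi_{k+g},\ \ \beta_k\alpha_{k+s}\,\eta_{k+g}),
\]
and hence $y_k$ by $c_{k+g}y_{k+g}$. Under (iii) it is a shift followed by a common rescaling of $\xi_k$ and $\eta_k$ at each site. Such a map commutes with $\cS$ and, by eq.(\ref{R}), with $\cR$. Conversely, assume (v). On the torus where all variables are nonzero, $\cS\cR$ fails to be a regular map into the torus exactly on $\bigcup_k\{P_k=0\}$. So $\cB^2$ permutes these hypersurfaces. Comparing the variables involved and the constant terms, we find $P_k\circ\cB^2=P_{k+g}$. The linear terms then give $c_{k+g+h}=1$ for all $k$.

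Finally, for $|z|<1$ each column of $\Lambda$ has at most one nonzero entry, of modulus at most $1$. The $\ell^1$ norm of $W^{-1}EJ\Lambda$ is thus at most $N|z|^2/(1-|z|)^2$. This is less than $1$ for $|z|<1/(1+\sqrt N)$, so $G$ is holomorphic in that disc and $\lambda\le1+\sqrt N$. If $\cU=I$, then $\Lambda=1$ and $G_k=(N-1)(1+z)/((1-z)^2-Nz^2)$, which has a pole at $z=1/(1+\sqrt N)$.
\end{pf}

If $i=m=-j$, condition (iii) is an identity and the equation is integrable for all parameters. For every other choice of shifts covered by the theorem, each $c_k$ is a nonconstant function of the parameters, so generic parameters give $\lambda=1+\sqrt N$.

\subsection{$N$-point equation}

When there is only one row, eq.(\ref{G}) can be solved in closed form.

\begin{theorem}\label{th:1d}
Let $I=\mathbb{Z}/N\mathbb{Z}$ be generated by $h$, and put $K(z)=\sum_{k\in\cU}\sum_{e=0}^{L_k-1}z^{2e}$. Then
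\begin{equation}
\sum_{t\ge0}D_tz^t=\frac1{1-z}\left(1+\frac{N(N-1)\,z(1+z)}{(1-z)^2-z^2K(z)}\right).
\label{D1}
\end{equation}
If $\cU$ is not empty, $\lambda$ is the unique real number greater than $1$ satisfying
\begin{equation}
(\lambda-1)^2=\sum_{k\in\cU}\left(1+\lambda^{-2}+\cdots+\lambda^{-2(L_k-1)}\right),
\label{lambda}
\end{equation}
and $1+\sqrt2\le1+\sqrt{|\cU|}\le\lambda\le1+\sqrt N$.
\end{theorem}

\begin{pf}
Here $J\Lambda\one=K(z)\one$. So eq.(\ref{G}) is solved by
\[
G=\frac{(N-1)(1+z)}{(1-z)^2-z^2K(z)}\,\one ,
\]
which gives eq.(\ref{D1}). If $\cU$ is not empty, the series $\Phi=z^2K(z)/(1-z)^2$ has nonnegative coefficients and increases from $0$ to $\infty$ on $[0,1)$. Hence $\Phi=1$ has one root $z_0$ in this interval and none in $|z|<z_0$. Therefore $\lambda=1/z_0$, which is eq.(\ref{lambda}). The right hand side of eq.(\ref{lambda}) lies between $|\cU|$ and $\sum_{k\in\cU}L_k\le N$. Finally $\prod_kc_k=1$ by eq.(\ref{c}), so $|\cU|\ge2$.
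\end{pf}

The lower bound $1+\sqrt2$ is attained for every $N\ge3$. Take $g=0$, $p\ne0$, all $b_k=1$, and $a_k^2\ne1$ at exactly one site. Then $|\cU|=2$ and $L_k=1$. The example of section 1 is the case $(i,j,l,m)=(0,-1,0,1)$, in which $g=-1$ and $c_k=(a_k/a_{k+1})^2$. Its three cases have $K=0$, $2+z^2$ and $3$.

\subsection{Higher dimension}

The $q$KP equation of \cite{SSYY,Y} is eq.(\ref{qToda}) on a doubly periodic lattice with $i=(1,1)$, $j=(1,-1)$, $l=(0,0)$ and $m=(-1,1)$. Let the order $N$ of $(-1,1)$ in $I$ be at least $3$. By Theorem \ref{th:crit} the equation is integrable if and only if
\[
a_{k_1+2,\,k_2}^2=a_{k_1,k_2}^2\qquad\mbox{for all }k_1,k_2,
\]
with no condition on the $b$'s. For generic parameters $\lambda=1+\sqrt N$, unless $(2,0)$ is a period.

\subsection{Lax pair}

Condition (iii) also yields a linear problem. The construction is the usual Darboux transformation by refactorization, and is of the same kind as the Lax formalism of \cite{KNY2}. Write $I$ as a quotient of $\mathbb{Z}^M$, lift $i,j,l,m$ to $\mathbb{Z}^M$, and regard the variables and parameters as periodic functions there. Choose nowhere vanishing functions $\Gamma,\Theta$ on $\mathbb{Z}^M$ with
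\begin{equation}
\Gamma_{k+h}=\alpha_{k-h}\Gamma_k,\qquad \alpha_k\Theta_{k+p}=\beta_k\Theta_{k+p-h}.
\label{gauge}
\end{equation}
With $v=s-p+2h$ and a spectral parameter $\omega$, consider
\begin{eqnarray}
&&\psi_{k+2h}+(\xi_k+\eta_k)\psi_{k+h}+\xi_{k-h}\eta_k\psi_k=\omega\,\Theta_k\psi_{k+v},\label{Lax1}\\
&&\bar\psi_k=\Gamma_k\left(\psi_{k+p}+\eta'_{k+p-2h}\psi_{k+p-h}\right).\label{Lax2}
\end{eqnarray}

\begin{proposition}
If $\psi$ solves eq.(\ref{Lax1}), then $\bar\psi$ solves the same equation with $\bar\xi,\bar\eta$ and $\bar\Theta_k=\Gamma_{k+2h}\Theta_{k+p}/\Gamma_{k+v}$. The function $\bar\Theta$ again satisfies eq.(\ref{gauge}), so that the step can be repeated, if and only if condition (iii) holds.
\end{proposition}

\begin{pf}
Put $\phi_k=\psi_{k+h}+\eta'_{k-h}\psi_k$, so that $\bar\psi_k=\Gamma_k\phi_{k+p-h}$. By eq.(\ref{dToda}), eq.(\ref{Lax1}) reads $\phi_{k+h}+\xi'_k\phi_k=\omega\Theta_k\psi_{k+v}$. Hence
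\[
\pi_k:=\bar\psi_{k+h}+\bar\xi_{k-h}\bar\psi_k=\omega\,\Gamma_{k+h}\Theta_{k+p-h}\psi_{k+s+h}.
\]
The left hand side of eq.(\ref{Lax1}) at the next time is, by eq.(\ref{gauge}),
\[
\pi_{k+h}+\bar\eta_k\pi_k=\omega\,\Gamma_{k+2h}\Theta_{k+p}\phi_{k+s+h}=\omega\,\bar\Theta_k\bar\psi_{k+v}.
\]
Finally $\bar\Theta_{k+p}/\bar\Theta_{k+p-h}=\beta_{k+p}/\alpha_{k+s}$, and this equals $\beta_k/\alpha_k$ exactly when $c_{k+g}=1$.
\end{pf}

For $M=1$ and $h=1$, condition (iii) makes $\bar\Theta/\Theta$ a constant, which can be absorbed in $\omega$. In this case $\Theta_{k+N}=q\,\Theta_k$ with $q=\prod_k(b_k/a_k)^2$.

%////////////////////////////////////////////////////////////////////%
\section{Reductions}

Degrees may drop when a map is restricted by a constraint, so the reductions need a separate argument. In this section $I=\mathbb{Z}/N\mathbb{Z}$, $N\ge3$ and $h=1$; the case $h=-1$ follows by reflecting the suffixes. The $r_k$'s are nonzero constants, and $\xi_k,\xi'_k,\alpha_k,p$ are as in section 2.

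\subsection{Reduction to the dKdV-type}

The $q$KdV equation of \cite{Y} is
\begin{equation}
\frac{\bar x_k}{a_k}+\frac{a_{k+1}r_{k+m}}{\bar x_{k+1}}=a_{k+p}x_{k+p}+\frac{r_{k+m-1}}{a_{k+p-1}x_{k+p-1}}.
\label{qKdV}
\end{equation}
With $\rho_k=r_{k+m-1}$, this is eq.(\ref{dToda}) under the constraint $\xi_{k-1}\eta_k=\rho_k$, followed by $\bar\xi_k=\alpha_k\xi'_{k+p}$. The constraint is preserved by $\cT\cR$ if we take in eq.(\ref{T})
\[
s=p-2,\qquad \beta_k=\frac{\rho_k}{\alpha_{k-1}\rho_{k+p-1}}.
\]
With this choice the first expression in eq.(\ref{c}) gives
\begin{equation}
g=2p-2,\qquad c_k=\left(\frac{a_ka_{k+1}}{a_{k-p+1}a_{k-p+2}}\right)^2\frac{\rho_{k+1}\,\rho_{k-2p+2}}{\rho_{k-p+1}\,\rho_{k-p+2}} .
\label{cKdV}
\end{equation}

\begin{theorem}\label{th:KdV}
The $t$-th iterate of the A-type map of eq.(\ref{qKdV}) has degree $2D_t-1$ on $\mathbb{P}^N$, where $D_t$ is given by eq.(\ref{D1}) with the data of eq.(\ref{cKdV}). Thus the degree is $1+2N(N-1)t^2$ if all $c_k=1$, and otherwise it grows with the rate $\lambda\ge1+\sqrt2$ of eq.(\ref{lambda}).
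\end{theorem}

\begin{pf}
We repeat the argument with the $\xi_k$'s as the only variables, so that $y_k=\rho_k/(\xi_{k-1}\xi_k)$ and $Y=\prod_ky_k$ is a constant times $(\prod\xi)^{-2}$. All identities of section 2 remain valid. We check the places where the independence of $\xi$ and $\eta$ was used.

{\it Volume form.} The Jacobian of $(\xi_k+\rho_k/\xi_{k-1})_k$ with respect to the $\log\xi_k$'s is $\prod\xi-\prod\eta$. That of $(\xi'_k+\rho_{k+1}/\xi'_{k+1})_k$ with respect to the $\log\xi'_k$'s is $\prod\xi'-\prod\eta'$, which is the same. So $\bigwedge d\xi_k/\xi_k$ is preserved up to sign, and Lemma \ref{lem:gen} holds for monomials in $\xi$.

{\it Entrance.} The Laurent polynomial $P_k$ has degree one in $1/\xi_k$ with constant term $1$, so it is irreducible. Its numerator has degree one in $\xi_{k-1},\xi_k$ and degree two in the other variables, so different $P_k$'s define different hypersurfaces. The irreducible factors of $Y-\gamma$, with $\gamma\ne0$ constant, have two terms, whereas $P_k$ has $N\ge3$ terms. Hence $Y$ is not constant on $P_k=0$. A factor of weight $e$ is now a constant times $Y^e$, and is again nonconstant for $e>0$.

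{\it Odd step.} Here $k_2=k_1+1$ and $\mu=(\prod\xi)^{2e}/(\xi_{k_1}\xi_{k_2})$. Its exponents $2e-1$ and $2e$ are coprime. A power of $\mu$ has odd exponents either nowhere or exactly at $k_1,k_2$. The ratio of two terms of $P_n$ has odd exponents exactly at their ends, and for lowest terms these differ from $k_1,k_2$. So Lemma \ref{lem:gen}(b) applies as before.

{\it Even step.} There is only one row, so Lemma \ref{lem:gen}(b) is needed only in the confined case. There $\mu=1/(\xi_{\kappa-1}\xi_\kappa)$ has coprime exponents.

{\it Hyperplanes.} If $\ord\xi=\delta_k$ along a coordinate hyperplane, then $\ord y=-\delta_k-\delta_{k+1}$, $\ord P=\delta_k+\delta_{k+1}-2$ and $\ord\xi'=\delta_{k+2}$. So the orders of $P^t_n$ along the coordinate hyperplanes add up to $-2(N-1)$. Along the hyperplane at infinity, induction on $t$ gives $\ord\xi^t_n=-1$ and $P^t_n\simeq1$ for all $n$. This hyperplane therefore adds nothing to the count, and the degree is again one more than that of the least common denominator.

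Consequently the only change in the proof of Theorem \ref{th:gf} is that the right hand side of eq.(\ref{count}) is doubled. This doubles $G$, and hence $D_t-1$.
\end{pf}

The maps examined numerically in \cite{Y} have $m=1$, $r_k=1$ and $p=j+1$, so that
\[
c_k=\left(\frac{a_ka_{k+1}}{a_{k-j}a_{k-j+1}}\right)^2 .
\]
For $j=0$ they are integrable for every $N$ and all $a_k$. For $N=3$ and $j=1,2$ we have $c_k=(a_{k+2-j}/a_{k+2})^2$ and $g\ne0$, so $\lambda$ is given by the table of section 1. This agrees with the distinction between $j=0$ and $j=1,2$ seen in the ultra-discrete orbits of \cite{Y}. The same paper reports smooth closed orbits of the birational maps for all $j$ when $a_1a_2a_3=1$. Theorem \ref{th:KdV} shows that this condition does not make the entropy vanish.

\subsection{Reduction to the 3-point dLV-type}

The constraint $\xi_k+\eta_k=-r_k$ gives the dLV-type equation of \cite{Y}. In terms of $f_k=\xi_k/r_k$ and $f'_k=\xi'_k/r_k$ it reads
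\[
f'_k(1+f'_{k-1})=f_{k-1}(1+f_k),\qquad \bar f_k=\gamma_kf'_{k+p},\qquad \gamma_k=\alpha_kr_{k+p}/r_k .
\]
Let $N=3$, and form $P_k$ with $f$ in place of $y$. By eq.(\ref{Prel}) the A-type solution is $f'_k=f_{k-1}P_{k-1}/P_k$, so that
\begin{equation}
\bar f_k=\gamma_k\,f_{k+p+2}\,P_{k+p+2}/P_{k+p}.
\label{LV}
\end{equation}
This is also the equation satisfied by $y_k$ under the $q$Toda map with multipliers $1$ and $\gamma_k$ in eq.(\ref{T}) and both shifts equal to $p+1$. The two maps have the same $\lambda$. Indeed the $y^t_k$'s are ratios of Toda variables. Conversely, each Toda variable at time $t$ is an initial variable times $t$ rational functions of bounded degree in $y^0,\dots,y^{t-1}$ respectively.

Theorem \ref{th:1d} now applies with $c_k=\gamma_{k-2p-2}/\gamma_{k-p-1}$. If $p\equiv2\pmod 3$, eq.(\ref{LV}) is integrable for all parameters; it is the $q$P$_{\rm IV}$ equation of \cite{KNY1}. For the other two values of $p$, $\lambda$ is given by the table of section 1 with $\gamma_k$ in place of $a_k^2$.

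%////////////////////////////////////////////////////////////////////%
\section{Summary}

We have determined the degree of every iterate of the $q$Toda map, on any periodic lattice and for all nonzero parameters, except for one case with $N=2$ where the growth is at most linear. Outside that case the entropy vanishes if and only if $(a_kb_{k-j})^2=(a_{k+m-i}b_{k+m})^2$ for all $k$, or equivalently if the A-type map commutes with the square of the B-type map. The degree is then exactly quadratic in time and the equation has a Lax pair.

A complete answer is possible because a singularity has only one chance to be confined. If it misses that chance, the quantity which decides confinement acquires a nonconstant factor which it never loses. For the $N$-point $q$Toda and $q$KdV equations this leads to eq.(\ref{lambda}), and to a gap: the entropy is either zero or at least $\log(1+\sqrt2)$.

All these maps are NSRMs, so the NSRM condition is not sufficient for integrability, as was suspected in \cite{Y}. In the $q$Toda family the missing condition is precisely $\cA\cB^2=\cB^2\cA$.

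We have not addressed Liouville integrability of the zero entropy cases. The dLV-type reduction with $N\ge4$ and general parameters also remains open. Its constraint is additive and is not preserved by rescaling the variables, so its singularities require a different analysis.

%////////////////////////////////////////////////////////////////////%
\end{document}
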